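\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[On generation by four conjugate elements]{On generation by four conjugate elements\\ of almost simple groups with socle ${}^2F_4(q^2)'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\begin{quote}
\noindent{\sc Abstract.} We give a short proof of a theorem of Revin and Zavarnitsine: for every nonidentity automorphism $x$ of $L={}^2F_4(2^{2n+1})'$, four conjugates of $x$ suffice to generate $\langle L,x\rangle$. For $n>0$, the four conjugates are constructed from the Bruhat decomposition, in the same way for all $x$. No information about the conjugacy classes, characters, or maximal subgroups of $L$ is needed. The Tits group is dealt with by means of its standard generators.
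\end{quote}
}

\section{Introduction}

Let $x$ be a nonidentity automorphism of a finite nonabelian simple group $L$, and identify $L$ with $\operatorname{Inn}(L)$. Following R.\,Guralnick and J.\,Saxl \cite{GS}, we write $\alpha(x,L)$ for the smallest size of a generating set of $\langle L,x\rangle$ that consists of $L$-conjugates of $x$. For the large Ree groups, \cite[Theorem~5.1]{GS} gives $\alpha(x,L)\leqslant 7$, and it is suggested there that $5$ should be a bound for all exceptional groups. D.\,O.\,Revin and A.\,V.\,Zavarnitsine \cite[Theorem~1]{RZ} obtained the following result.

\begin{thm}\label{main}
If $L={}^2F_4(q^2)'$ with $q^2=2^{2n+1}$, $n\geqslant 0$, and $1\ne x\in\Aut(L)$, then $\alpha(x,L)\leqslant 4$.
\end{thm}

The proof in \cite{RZ} first finds an element of order $3$ or $5$ in a subgroup $\langle x,x^g\rangle$. This takes S.\,Guest's solvable Baer--Suzuki theorem \cite{Guest}, the classification of the simple groups of order prime to $3$, and a separate study of involutions. It is then shown that two conjugates of such an element generate $L$. This takes G.\,Malle's results on $(2,3)$-generation \cite{M95} and maximal subgroups \cite{M91}, K.\,Shinoda's list of conjugacy classes \cite{Shin}, and calculations in \textsf{CHEVIE} and \textsf{GAP}.

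The aim of this paper is to prove Theorem~\ref{main} without these tools. For $n>0$, we obtain a more precise statement.

\begin{thm}\label{borel}
If $L={}^2F_4(q^2)$ with $q^2>2$, and $1\ne x\in\Aut(L)$, then some Borel subgroup of $L$ contains elements $h$ and $v$ such that
$$
\langle L,x\rangle=\langle x,\ x^h,\ x^v,\ x^{hv}\rangle .
$$
\end{thm}

As in \cite{RZ}, two conjugates of $x$ are spent on an element $y$ and two more on a conjugate of $y$. The simplification comes from not asking these two elements to generate $L$. They only have to generate a subgroup containing a Sylow $2$-subgroup $U$, which is a question of linear algebra in $U/\Phi(U)$. The element $x$ is still available, and together with $U$ it generates the whole group.

The individual devices are known. Recovering $U$ from a torus element and a unipotent element is in the spirit of R.\,Steinberg \cite{St}. Moving a conjugacy class between Bruhat cells by simple reflections was studied by E.\,Ellers and N.\,Gordeev \cite{EG}. Commutators of an element of a Bruhat cell with torus elements were used by N.\,Gordeev and J.\,Saxl \cite{GoS}, and by N.\,Gordeev, F.\,Grunewald, B.\,Kunyavskii, and E.\,Plotkin \cite{GGKP} to produce nonsolvable subgroups. Our last step is a special case of Tits' lemma on the overgroups of $U$. For the Tits group we keep the scheme of \cite{RZ}, with its published generators in place of a computer search.

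\section{Preliminary facts}

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The Frattini subgroup of $U$ is denoted by $\Phi(U)$. In a group with a $BN$-pair, $\dot w\in N$ is a representative of an element $w$ of the Weyl group, and $\ell(w)$ is the length of $w$.

\begin{lem}\label{BN} {\rm\cite[Ch.~IV, \S2]{Bou}}
Let $L$ have a $BN$-pair with Weyl group $W$ and set of simple reflections $S$.
\begin{itemize}
\item[$(1)$] $L$ is the disjoint union of the cells $BwB$, $w\in W$.
\item[$(2)$] For $w\in W$ and $s\in S$, the product $BwB\cdot BsB$ lies in $BwsB\cup BwB$. It equals $BwsB$ if $\ell(ws)>\ell(w)$.
\item[$(3)$] A subgroup containing $B$ has the form $B\langle J\rangle B$ with $J\subseteq S$. If it also contains $B^g$, where $g\in L$, then it contains $g$.
\end{itemize}
\end{lem}

\begin{lem}\label{frattini}
Let $U$ be a normal $2$-subgroup of a finite group $B$ and let $t\in B$. Suppose that the $\F_2\langle t\rangle$-module $U/\Phi(U)$ is a homomorphic image of $V_1\oplus V_2$, where $V_1$ and $V_2$ are nontrivial, irreducible, and nonisomorphic. Then, for every $y\in tU$, there is $v\in U$ such that $U\leqslant\langle y,y^v\rangle$.
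\end{lem}

\begin{proof}
Let $e\in V_1\oplus V_2$ have both components nonzero. Since $t$ fixes no nonzero vector, $e(1-t)$ also has both components nonzero. The only proper nonzero submodules of $V_1\oplus V_2$ are $V_1$ and $V_2$, so $e(1-t)$ generates this module.

Let $v\in U$ represent the image of $e$ in $U/\Phi(U)$. As $y$ acts on $U/\Phi(U)$ in the same way as $t$, the element $[y,v]=(v^y)^{-1}v$ represents the image of $e(1-t)$. The subgroup $U\cap\langle y,y^v\rangle$ contains $[y,v]$ and is normalized by $y$. Hence it covers $U/\Phi(U)$, and so it equals $U$.
\end{proof}

\section{Properties of ${}^2F_4(q^2)$ for $q^2>2$}

In this section and the next, $L={}^2F_4(l)$, where $l=q^2=2^{2n+1}>2$. We put $\theta=2^{n+1}$, so that $\lambda^{\theta^2}=\lambda^2$ for $\lambda\in\F_l$.

We recall the standard description of $L$, see \cite[Ch.~13, 14]{Car} and \cite[Sections~2.3--2.5]{GLS}. Let $r_1,r_2$ be the long and $r_3,r_4$ the short simple roots of $F_4$, numbered along the diagram, and let $w_i$ be the reflection in $r_i$. The simple group $L$ is the group of fixed points of a graph-field automorphism of $F_4(l)$ that sends $x_{r_4}(\xi)$ to $x_{r_1}(\xi^\theta)$ and $x_{r_3}(\xi)$ to $x_{r_2}(\xi^\theta)$. It has a $BN$-pair with $B=UH$, where $U\trianglelefteq B$ is a Sylow $2$-subgroup of $L$ and $H=B\cap N$. The Weyl group $W=N/H$ is dihedral of order $16$, with simple reflections
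$$
s_1=w_1w_4,\qquad s_2=(w_2w_3)^2 .
$$
We have $\Aut(L)=L\rtimes\langle\phi\rangle$, where the field automorphism $\phi$ has order $2n+1$, normalizes $U$, $H$, and $N$, and acts trivially on $W$.

The group $H$ is abelian of odd order. It consists of the elements $h(\lambda,\mu)$, $\lambda,\mu\in\F_l^*$, where conjugation by $h(\lambda,\mu)$ multiplies the parameters of $x_{r_1}$, $x_{r_2}$, $x_{r_3}$, $x_{r_4}$ by $\lambda^\theta$, $\mu^\theta$, $\mu$, $\lambda$, respectively. The reflection $s_1$ sends $r_4$ to $-r_4$ and $r_3$ to $r_3+r_4$, while $s_2$ sends $r_4$ to $r_2+2r_3+r_4$ and $r_3$ to $-r_3$. Therefore
\begin{equation}\label{action}
h(\lambda,\mu)^{s_1}=h(\lambda^{-1},\lambda\mu),\qquad
h(\lambda,\mu)^{s_2}=h(\lambda\mu^{2+\theta},\mu^{-1}).
\end{equation}
The longest element $w_0=(s_1s_2)^4$ acts on the roots as $-1$ and so inverts $H$.

Let $U_1,U_2\leqslant U$ be the root subgroups corresponding to $s_1,s_2$. They are isomorphic to Sylow $2$-subgroups of $SL_2(l)$ and ${}^2B_2(l)$, respectively. Each quotient $V_i=U_i/\Phi(U_i)$ is a copy of the additive group of $\F_l$, and $h(\lambda,\mu)$ acts on $V_1$ as multiplication by $\lambda$ and on $V_2$ as multiplication by $\mu$.

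\begin{lem}\label{gen} {\rm\cite{Br,AVM}}
For $l>2$, we have $U=\langle U_1,U_2\rangle$. Consequently, the $\F_2H$-module $U/\Phi(U)$ is a homomorphic image of $V_1\oplus V_2$.
\end{lem}

This well-known fact is often stated as the connectedness of the geometry opposite a flag in the generalized octagon of $L$. A.\,Brouwer's argument \cite{Br} is brief. The opposite geometry is the coset graph of $U$ with respect to $U_1$ and $U_2$, so each of its components has the eigenvalue $\sqrt{l^3}$. It is an induced subgraph of the incidence graph of the octagon, whose second largest eigenvalue $(l+l^2+\sqrt{2l^3})^{1/2}$ is smaller. By interlacing, there is only one component.

We call $w\in W$ \emph{good} if it is a nonidentity element of even length, or is one of the reflections $s_2s_1s_2$ and $s_2s_1s_2s_1s_2$.

\begin{lem}\label{torus}
If $w$ is good, then some power of $w$ inverts an element $t\in H$ for which $V_1$ and $V_2$ are nontrivial, irreducible, and nonisomorphic $\F_2\langle t\rangle$-modules.
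\end{lem}

\begin{proof}
Let $\zeta$ generate $\F_l^*$, and put $t_1=h(\zeta^{-\theta},\zeta)$ and $t_2=h(\zeta^{-1},\zeta)$. By (\ref{action}),
\begin{align*}
t_1&\xrightarrow{\,s_2\,}h(\zeta^{2},\zeta^{-1})\xrightarrow{\,s_1\,}h(\zeta^{-2},\zeta),\\
t_2&\xrightarrow{\,s_2\,}h(\zeta^{1+\theta},\zeta^{-1})\xrightarrow{\,s_1\,}h(\zeta^{-1-\theta},\zeta^{\theta})\xrightarrow{\,s_2\,}h(\zeta^{1+\theta},\zeta^{-\theta}).
\end{align*}
In each line, the last two elements are mutually inverse. Hence $s_2s_1s_2$ inverts $t_1$, and $s_2s_1s_2s_1s_2$ inverts $t_2$. A nonidentity element of even length lies in the cyclic group $\langle s_1s_2\rangle$ of order $8$. One of its powers is thus $w_0$, which inverts both $t_1$ and $t_2$.

Let $t$ be $t_1$ or $t_2$. It acts on $V_1$ and $V_2$ as multiplication by $\zeta^{-k}$ and $\zeta$, where $k$ is a power of $2$. Both scalars generate $\F_l^*$, so both modules are nontrivial and irreducible. If they were isomorphic, the two scalars would have the same minimal polynomial over $\F_2$, and some automorphism of $\F_l$ would send $\zeta$ to $\zeta^{-1}\ne\zeta$. Such an automorphism has even order, whereas $|\Aut(\F_l)|=2n+1$.
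\end{proof}

\section{Bruhat cells and the proof of Theorem~\ref{borel}}

For $w\in W$, put $C(w)=BwB\langle\phi\rangle$. Since $\phi$ normalizes $B$ and acts trivially on $W$, assertions (1) and (2) of Lemma~\ref{BN} hold for $\Aut(L)$ with the cells $C(w)$ in place of $BwB$. Moreover, $C(w)=U\dot wH\langle\phi\rangle U$. So every element of $C(w)$ is conjugate under $U$ to one of the form
\begin{equation}\label{form}
mu,\qquad\text{where}\quad m\in\dot wH\langle\phi\rangle,\quad u\in U.
\end{equation}

\begin{lem}\label{cell}
If $1\ne x\in\Aut(L)$, then the class $x^L$ meets $C(w)$ for some good $w$.
\end{lem}

\begin{proof}
Let $X$ be the set of all $w\in W$ such that $x^L$ meets $C(w)$. We have $X\ne\{1\}$, for otherwise $B$ would contain $[x,L]$, a nontrivial normal subgroup of $L$.

Let $w\in X$ and $s\in\{s_1,s_2\}$. The class $x^L$ contains an element $mu$ as in (\ref{form}), and hence it contains $(\dot s^{-1}m)(u\dot s)\in C(sw)C(s)$. By Lemma~\ref{BN}(2),
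\begin{itemize}
\item[$(a)$] $sws\in X$ or $sw\in X$;
\item[$(b)$] if $\ell(sws)>\ell(sw)$, then $sws\in X$.
\end{itemize}

Choose $w\in X\setminus\{1\}$ of least length. If $\ell(w)$ is even, then $w$ is good. If $\ell(w)$ is odd and at least $3$, then the reduced word for $w$ begins and ends with the same letter $s$. Both $sw$ and $sws$ are then nonidentity and shorter than $w$, contrary to $(a)$. If $w=s_1$, then $(b)$ gives $s_2s_1s_2\in X$. If $w=s_2$, then $(b)$ gives first $s_1s_2s_1\in X$ and then $s_2s_1s_2s_1s_2\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{borel}}]
We may replace $x$ by an $L$-conjugate. By Lemma~\ref{cell}, we may thus assume that $x=mu$ as in (\ref{form}), with $w$ good. Let $t$ be given by Lemma~\ref{torus}.

\emph{Step} 1: \emph{there is $h\in H$ such that $[x,h]\in tU$.}
The automorphisms of $H$ induced by $w$ and $\phi$ commute and have coprime orders. Hence $w$ acts on $H$ as a power of $m$, and so some power of $m$ inverts $t$. The map $h\mapsto[m,h]=(h^m)^{-1}h$ is an endomorphism of the abelian group $H$. Its image $I$ is $m$-invariant, and $m$ acts trivially on $H/I$. Therefore $tI=t^{-1}I$. As $|H|$ is odd, we get $t\in I$, say $t=[m,h]$. Now
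$$
y:=[x,h]=u^{-1}[m,h]\,u^h=u^{-1}t\,u^h\in tU .
$$

\emph{Step} 2: \emph{there is $v\in U$ such that $K=\langle x,x^h,x^v,x^{hv}\rangle$ contains $U$.}
By Lemmas~\ref{frattini}, \ref{gen}, and~\ref{torus}, we have $U\leqslant\langle y,y^v\rangle$ for some $v\in U$. Both $y=x^{-1}x^h$ and $y^v=(x^v)^{-1}x^{hv}$ lie in $K$.

\emph{Step} 3: \emph{$K$ contains $L$.}
By Step~2, $K$ contains $m=xu^{-1}$. Since $U^m=U^{\dot w}$, it also contains $M=\langle U,U^{\dot w}\rangle$. The group $H$ normalizes $M$, and the subgroup $MH$ contains both $B$ and $B^{\dot w}$. By Lemma~\ref{BN}, we have $MH=B\langle J\rangle B$ with $w\in\langle J\rangle$. As $\ell(w)\geqslant2$, this forces $J=\{s_1,s_2\}$ and $MH=L$. Thus $M$ is a nontrivial normal subgroup of $L$, whence $L=M\leqslant K$ and $K=\langle L,x\rangle$.
\end{proof}

\section{The Tits group and the proof of Theorem~\ref{main}}

\begin{lem}\label{atlas} {\rm\cite{Atlas,Web}}
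The simple group $L={}^2F_4(2)'$ has order $2^{11}\cdot3^3\cdot5^2\cdot13$ and index $2$ in $\Aut(L)$. It has one class of elements of order $3$ and one class of elements of order $5$. Its standard generators $a,b$ satisfy
$$
a^2=b^3=(ab)^{13}=[a,b]^5=1 .
$$
\end{lem}

The relations displayed are the first four in the presentation of $L$ given in \cite{Web}.

\begin{prop}\label{odd}
If $y\in L={}^2F_4(2)'$ has odd prime order, then $\alpha(y,L)=2$.
\end{prop}

\begin{proof}
Put $c=[a,b]=aa^b$. As $L$ is nonabelian, the elements $b$, $c$, and $ab$ have orders $3$, $5$, and $13$. By Lemma~\ref{atlas} and Sylow's theorem, $\langle y\rangle$ is conjugate to $\langle b\rangle$, $\langle c\rangle$, or $\langle ab\rangle$. It is therefore enough to show that each of
$$
\langle b,b^a\rangle,\qquad\langle c,c^b\rangle,\qquad\langle ab,(ab)^a\rangle
$$
is normal in $L$. The first subgroup is normalized by $a$ and $b$, and the third by $a$ and $ab$. The second is normalized by $b$, because $c\,c^b\,c^{b^2}=1$. It is also normalized by the involution $a^b$, which inverts both $c=aa^b$ and $c^b=a^ba^{b^2}$. Since $L=\langle a^b,b\rangle$, the claim follows.
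\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
For $n>0$, apply Theorem~\ref{borel}. Let $n=0$. By the Baer--Suzuki theorem \cite{AL}, an element of a finite group $G$ that generates a $2$-group with each of its conjugates lies in $\operatorname{O}_2(G)$. Since $\operatorname{O}_2(\langle L,x\rangle)=1$, some subgroup $\langle x,x^g\rangle$ with $g\in L$ contains an element $y$ of odd prime order. As $|\Aut(L):L|=2$, we have $y\in L$. By Proposition~\ref{odd}, $L=\langle y,y^f\rangle$ for some $f\in L$. Hence $\langle L,x\rangle=\langle x,x^g,x^f,x^{gf}\rangle$.
\end{proof}

\section{Final remarks and open problems}

In \cite{RZ}, Theorem~\ref{main} is applied to the Baer--Suzuki problem for the $\pi$-radical. That application also uses a separate assertion, namely that three conjugates of $x$ generate a subgroup of order divisible by $3$ \cite[Theorem~2]{RZ}. We do not reprove it here.

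It is asked in \cite{RZ} whether the bound in Theorem~\ref{main} can be lowered to $3$. Our construction uses the conjugates of $x$ in pairs and does not answer this question.

\end{document}
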